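# Dynamical entropy of automorphisms of amalgamated free product von Neumann algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Sauvageot–Thouvenot entropy of a free product of state preserving automorphisms of von Neumann algebras, with amalgamation over an arbitrary subalgebra. Over a finite dimensional subalgebra the answer is explicit. It is the maximum of the entropies when the automorphisms are ergodic, and otherwise it can be strictly larger. When the free factors are injective, the same formulas hold for the Connes–Narnhofer–Thirring entropy and, if the free product is a II₁-factor with its trace, for the Connes–Størmer entropy.

## §1. Introduction.

Connes and Størmer [4] defined the entropy $H_\tau(\alpha)$ of a trace preserving automorphism of a finite von Neumann algebra. Connes, Narnhofer and Thirring [3] defined an entropy $h_\phi(\alpha)$ for an arbitrary invariant state. Sauvageot and Thouvenot [13] defined a third entropy, $h'_\phi(\alpha)$, by means of couplings with classical systems. One has $H\le h\le h'$, and the three agree on injective von Neumann algebras; see [13, Proposition 4.1] and [9, §2].

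The first computation for a free product was Størmer's theorem that the free shift has entropy zero [14]. Choda showed that taking the free product with a free shift does not change the entropy; see [15, §8]. Dykema [5] turned to the Brown–Voiculescu topological entropy $ht$. He proved that it vanishes for free products of automorphisms of finite dimensional algebras, and that $h_\phi\le ht$ on exact C\*-algebras. Brown, Dykema and Shlyakhtenko [1] then proved, for amalgamation over a finite dimensional subalgebra, that
$$ht(\alpha_1*\alpha_2)=\max\bigl(ht(\alpha_1),ht(\alpha_2)\bigr).$$

These results compute $h_{\phi_1*\phi_2}(\alpha_1*\alpha_2)$ when each $\alpha_i$ has an exact C\*-model with $ht(\alpha_i)=h_{\phi_i}(\alpha_i)$. Ergodic classical systems have such models, by the Jewett–Krieger theorem. Noncommutative systems need not have them, as the examples of [8] show, and neither need nonergodic classical ones.

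In this paper we solve the measure theoretic problem directly. Let $(M,\phi,\alpha)$ be the free product of systems $(M_i,\phi_i,\alpha_i)$ with faithful normal states, amalgamated over a finite dimensional algebra. If the $\alpha_i$ are ergodic, we find that
$$h'_\phi(\alpha)=\sup_i h'_{\phi_i}(\alpha_i).$$
Without ergodicity this is false, even on $L(F_2)$. To obtain the correct formula, we attach to $\alpha_i$ projections $c_{M_i}(t)$, $t\ge0$. For a classical system, $c_{M_i}(t)$ is the union of the ergodic components of entropy greater than $t$. Theorem 5 states that
$$h'_\phi(\alpha)=\int_0^\infty\phi\Bigl(z_K\bigl(\textstyle\bigvee_i c_{M_i}(t)\bigr)\Bigr)\,dt, \tag{1}$$
where $z_K$ is the central support in the algebra $K$ generated by the eigenoperators of $\alpha$. It is deduced from Theorem 4, which treats amalgamation over an arbitrary subalgebra.

Free products are seldom injective, so the comparison theorem quoted above does not apply to $M$. In Theorem 6 we show that if the $M_i$ are injective, our formulas nevertheless hold for $h_\phi$, and for $H_\tau$ when $M$ is a II₁-factor. For noninjective $M_i$ we prove them only for $h'_\phi$, and they then bound the other entropies from above.

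Two ingredients come from the C\*-theory of free products. The decomposition in Step 1 of the proof of Theorem 4 corresponds to the vertices and ends of the Bass–Serre tree, whose C\*-algebraic version is studied by Hasegawa [7]. The averaging over word lengths in Step 2 is a form of the approximation used in [6] and [5].

Section 2 constructs the projections $c(t)$. Section 3 contains the theorems, followed by examples and two questions.

## §2. Couplings and Information.

Let $A$ be a unital C\*-algebra, $F$ a finite set and $\lambda$ a state on $A\otimes C(F)$. Regard the coordinate $X$ on $F$ as a random variable, with probabilities $p_x$ and conditional states $\lambda_x$ on $A$. With $S$ denoting relative entropy, put
$$I_\lambda(X;A)=\sum_xp_x\,S(\lambda_x\,\|\,\lambda|_A),\qquad H_\lambda(X|A)=H(X)-I_\lambda(X;A).$$
For a unital completely positive (u.c.p.) map $\gamma$ into $A$, we write $I(X;\gamma)$ and $H(X|\gamma)$ for the same quantities computed from $\lambda\circ(\gamma\otimes\mathrm{id})$. All entropies are extended to positive functionals by homogeneity. We use the following standard properties of relative entropy; see [10, Chapter 5] and [13].

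**(I1)** We have $0\le I(X;\gamma)\le I(X;A)\le\lambda(1)\log|F|$. The quantity $I_\lambda(X;A)$ is weak\* lower semicontinuous in $\lambda$. It can be computed in the weak closure of any representation in which $\lambda$ is normal.

**(I2)** We have $H(X,Y|A)\le H(X|A)+H(Y|A)$ and $I(X;A)\le I(Y;A)+H(X|Y)$.

**(I3)** We have $|I_{\lambda+\lambda'}-I_\lambda-I_{\lambda'}|\le(\lambda+\lambda')(1)\log2$. This is the chain rule for the variable recording which summand occurs.

The entropy $h_\phi(\alpha)$ is the supremum of $\lim_n\frac1nH_\phi(\alpha\gamma,\dots,\alpha^n\gamma)$ over u.c.p. maps $\gamma$ from finite dimensional C\*-algebras into $A$. Here
$$H_\phi(\gamma_1,\dots,\gamma_n)=\sup\Bigl(H(Y_1,\dots,Y_n)-\sum_jH(Y_j|\gamma_j)\Bigr), \tag{2}$$
the supremum being over all extensions of $\phi$ to states on algebras $A\otimes C(F_1\times\dots\times F_n)$, with coordinates $Y_j$. For a trace on a von Neumann algebra, allowing only inclusions of finite dimensional subalgebras as the maps $\gamma$ gives $H_\tau(\alpha)$.

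Write $C=C(F^{\mathbb Z})$, with coordinates $X_j$ and shift $T$, and let $X_m^n=(X_m,\dots,X_n)$. A *coupling* of $(A,\alpha)$ is a positive functional $\lambda$ on $A\otimes C$, for some finite $F$, such that $\lambda(\alpha(a)\otimes f\circ T)=\lambda(a\otimes f)$. Its *marginal* is $\lambda|_A$, and its *rate* is
$$r(\lambda)=\lim_n\tfrac1nI_\lambda(X_1^n;A)=\lim_n\tfrac1nH_\lambda(X_1^n)-\inf_n\tfrac1nH_\lambda(X_1^n|A).$$
The rate is additive, by (I3). The last expression shows that it is weak\* lower semicontinuous on couplings with a given restriction to $C$. In one of the two equivalent forms given in [13],
$$h'_\psi(\alpha)=\sup\{r(\lambda):\lambda\text{ is a coupling with marginal }\psi\}.$$

Fix a free ultrafilter $\mathcal U$ on $\mathbb N$, and let $\omega_\xi$ denote the functional given by a vector $\xi$. Our starting point is that the rate is a quadratic form.

**Lemma 1.** *Let $C$ and $A$ act on a Hilbert space and commute. There is a bounded positive operator $D_A$ in the center of $(A\cup C)''$ such that, for all vectors $\xi$,*
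$$\langle D_A\xi,\xi\rangle=\lim_{n\to\mathcal U}\tfrac1nI_{\omega_\xi}(X_1^n;A).$$
*We have $D_A=D_{A''}$, and $D_{A_0}\le D_A$ for unital subalgebras $A_0\subseteq A$. A unitary that normalizes $A$ and implements the shift on $C$ commutes with $D_A$.*

*Proof.* Call the limit $Q(\xi)$. Then $0\le Q(\xi)\le\|\xi\|^2\log|F|$, and $Q(s\xi)=|s|^2Q(\xi)$ for scalars $s$. Since $\omega_{\xi+\eta}+\omega_{\xi-\eta}=2\omega_\xi+2\omega_\eta$, property (I3) gives the parallelogram law. So $Q$ is the form of a bounded positive operator.

The form is unchanged by unitaries of $A$ and by unitaries of $(A\cup C)'$. Hence $D_A\in A'\cap(A\cup C)''$, which is the center. The next two assertions follow from (I1). The last holds because shifting the window $[1,n]$ by one step changes the information by at most $\|\xi\|^2\log|F|$. ∎

Let $\alpha$ be an automorphism of a von Neumann algebra $N$. An *eigenoperator* is an element $k$ with $\alpha(k)=\theta k$ for some $\theta\in\mathbb T$. A *coupled representation* is a normal representation of $N$, together with a commuting representation of some $C$ and a unitary $V$ implementing both $\alpha$ and the shift.

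A $V$-fixed vector $\xi$ gives a coupling of rate $\langle D_N\xi,\xi\rangle$. By the GNS construction, every coupling with normal marginal arises in this way. Let $\chi_t$ be the indicator function of $(t,\infty)$, and call $\xi$ *$t$-rich* if $V\xi=\xi=\chi_t(D_N)\xi$.

For a class $\mathcal S$ of coupled representations, let $c^{\mathcal S}(t)$ be the least projection of $N$ that fixes every $t$-rich vector in every member of $\mathcal S$. For the class of all coupled representations we write $c_N(t)$. These projections are decreasing and right continuous in $t\ge0$. For a fixed vector $\xi$ in a member of $\mathcal S$, the vector $\chi_t(D_N)\xi$ is $t$-rich. Therefore
$$\chi_t(D_N)\xi=\chi_t(D_N)\,c^{\mathcal S}(t)\,\xi. \tag{3}$$

**Proposition 2.** *Let $\psi$ be a normal invariant positive functional on $N$.*

*(i) The projection $c^{\mathcal S}(t)$ is central in the fixed point algebra $N^\alpha$. The projection $c_N(t)$ commutes with all eigenoperators, and is fixed by every automorphism commuting with $\alpha$.*

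*(ii) If $a<\int_0^\infty\psi(c^{\mathcal S}(t))\,dt$, there are finitely many fixed vectors $\xi_n$ in members of $\mathcal S$ with $\sum\omega_{\xi_n}|_N\le\psi$ and $\sum r(\omega_{\xi_n})>a$.*

*(iii) We have $h'_\psi(\alpha)=\int_0^\infty\psi(c_N(t))\,dt$.*

*Proof.* (i) The projection $c=c^{\mathcal S}(t)$ is a supremum of supports of invariant functionals, so $c\in N^\alpha$. If $k\in N^\alpha$ and $\xi$ is $t$-rich, then $k\xi$ is $t$-rich. Thus $(1-c)kc=0$, and likewise for $k^*$. For $c_N(t)$ the same argument applies to an eigenoperator, after multiplying $V$ by a scalar. The last assertion is clear from the definition.

(ii) A normal invariant hermitian functional is determined by its restriction to $N^\alpha$, because the supports of its positive and negative parts lie in $N^\alpha$.

The spaces of $t$-rich vectors are closed $N^\alpha$-modules, and together they represent $N^\alpha c^{\mathcal S}(t)$ faithfully. So every normal positive functional on this algebra is a countable sum of functionals given by $t$-rich vectors. By the preceding remark, the same holds on $N$ for every normal invariant positive functional supported under $c^{\mathcal S}(t)$.

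Take $t_1<\dots<t_m$. Put $z_j=c^{\mathcal S}(t_j)-c^{\mathcal S}(t_{j+1})$ for $j<m$, and $z_m=c^{\mathcal S}(t_m)$. By (i) and the same remark, $\sum_j\psi(z_j\cdot z_j)\le\psi$. Decompose the $j$th summand using $t_j$-rich vectors. The rates add up to at least $\sum_jt_j\psi(z_j)$. This exceeds $a$ for a suitable choice of the $t_j$, and then finitely many of the vectors suffice.

(iii) If a fixed vector $\xi$ has marginal $\psi$, then (3) gives
$$\langle D_N\xi,\xi\rangle=\int_0^\infty\|\chi_t(D_N)\xi\|^2\,dt\le\int_0^\infty\psi(c_N(t))\,dt.$$
Conversely, add the couplings given by (ii), using the union of their alphabets, and couple the remainder of $\psi$ to a constant process. ∎

Now let $\phi$ be a faithful normal $\alpha$-invariant state on $M$, and let $U$ be the unitary induced by $\alpha$ on $L^2(M)$. Let $N\subseteq M$ be an invariant subalgebra with a $\phi$-preserving conditional expectation $E_N$ and Jones projection $e$. We extend $\alpha$ to the basic construction $\langle M,e\rangle$ as $\operatorname{Ad}U$.

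For a representation $\mathcal K$ of $N$, let $M\otimes_N\mathcal K$ be the Hilbert space defined by
$$\langle x\otimes\xi,y\otimes\eta\rangle=\langle E_N(y^*x)\xi,\eta\rangle.$$
If $\mathcal K$ is normal, this is the relative tensor product $L^2(M)\otimes_N\mathcal K$. It then carries a normal representation of $\langle M,e\rangle$ in which $e$ projects onto $1\otimes\mathcal K$; see [16, §IX.3]. If $\mathcal K$ is a coupled representation, so is $M\otimes_N\mathcal K$, with the unitary $x\otimes\xi\mapsto\alpha(x)\otimes V\xi$.

**Lemma 3.** *In every coupled representation of $\langle M,e\rangle$ we have $D_M=D_{\langle M,e\rangle}$ and $D_Me=D_Ne$. Moreover, $c_{\langle M,e\rangle}(t)\,e=c_N(t)\,e$.*

*Proof.* We have $D_N\le D_M\le D_{\langle M,e\rangle}$. The formula $exe=\Phi(x)e$ defines a u.c.p. map $\Phi:\langle M,e\rangle\to N$. So by (I1) the three forms agree on the range of $e$, and the differences of the three operators vanish there. The operator $D_{\langle M,e\rangle}-D_M$ commutes with $M$, and the range of $e$ is cyclic for $M$. Hence this operator is zero.

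The projection $c_{\langle M,e\rangle}(t)$ commutes with $e$, and $e$ preserves $t$-richness. So $c_{\langle M,e\rangle}(t)e$ is the supremum of the supports of the $t$-rich vectors in the range of $e$. These are exactly the $t$-rich vectors for the action of $N$ on that range. Every coupled representation of $N$ occurs as such a range. ∎

## §3. Entropy of Free Product Automorphisms.

Let $(M_i)_{i\in I}$ be a countable family of von Neumann algebras with separable preduals. Assume that they contain a common unital von Neumann subalgebra $B$, with faithful normal conditional expectations onto it. Let $\alpha_i\in\operatorname{Aut}(M_i)$ commute with these expectations and restrict to the same automorphism of $B$, which preserves a faithful normal state $\phi_B$. Put
$$(M,E)=\mathop{\ast}_{B}M_i,\qquad\phi=\phi_B\circ E,\qquad\alpha=\mathop{\ast}_i\alpha_i,\qquad\phi_i=\phi|_{M_i}.$$
We add an index $0$ with $M_0=B$. Let $E_i:M\to M_i$ be the $\phi$-preserving expectation, $e_i$ its Jones projection, and $\widetilde M_i=\langle M,e_i\rangle$. Note that $\widetilde M_i\subseteq\widetilde M_0$.

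A *reduced word* of *type* $\kappa=(i_1,\dots,i_n)$ is a product $a_1\cdots a_n$ with $a_j\in M_{i_j}\cap\ker E$ and $i_j\ne i_{j+1}$. Let $L_\kappa\subseteq L^2(M)$ be the closed span of these words, and let $L_\emptyset=L^2(B)$. Then $L^2(M)=\bigoplus_\kappa L_\kappa$.

**Theorem 4.** *For every $t\ge0$, $c_M(t)$ is the least projection of $M$ that majorizes $c_{\widetilde M_i}(t)$ for all $i\in I$. Moreover,*
$$h'_\phi(\alpha)=\sup\sum_{i\in I}h'_{\omega_i}\bigl(\alpha|_{\widetilde M_i}\bigr). \tag{4}$$
*The supremum is over normal invariant positive functionals $\omega_i$ on $\widetilde M_i$, finitely many of them nonzero, with $\sum_i\omega_i|_M=\phi$.*

*Proof.* Let $\mathcal S$ consist of the restrictions to $M$ of coupled representations of the $\widetilde M_i$, $i\in I$. This class includes the coupled representations of $\widetilde M_0$. Put $z(t)=c^{\mathcal S}(t)$. By Lemma 3, $z(t)$ is the projection described in the theorem, and $c_{\widetilde M_0}(t)\le z(t)\le c_M(t)$.

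Fix $t$ and put $p=1-z(t)$. We will prove the following statement.

$(*)$ *Every coupling $\lambda$ of $M$ with marginal $\psi\le\phi(p\cdot p)$ has $r(\lambda)\le t\lambda(1)$.*

Let us first see that this suffices. Let $\xi$ be a fixed vector with marginal $\phi$ in any coupled representation of $M$. The vector $\chi_t(D_M)p\xi$ is $t$-rich and has marginal at most $\phi(p\cdot p)$, so it vanishes by $(*)$. Thus $\|\chi_t(D_M)\xi\|^2\le\phi(z(t))$. Integrating, we get
$$h'_\phi(\alpha)\le\int_0^\infty\phi(z(t))\,dt.$$
Proposition 2(iii), faithfulness of $\phi$ and right continuity now give $c_M(t)=z(t)$.

The inequality $\ge$ in (4) follows from Lemma 3 and additivity of the rate. The reverse inequality follows from Proposition 2(ii). Here the unused part of $\phi$ extends normally and invariantly to any $\widetilde M_i$, through its vector in the natural cone of $L^2(M)$.

We now prove $(*)$. Let $A\subseteq M$ be the C\*-algebra generated by the $M_i$. By (I1), rates may be computed on $A$.

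*Step 1: a decomposition of $\lambda$.* For $i\in I$, let $P_i$ be the projection onto the sum of those $L_\kappa$ for which $\kappa$ does not begin with $i$. It commutes with $B$ and with $U$, and
$$P_iaP_i=E(a)P_i\quad(a\in M_i),\qquad(1-P_i)(1-P_j)=0\quad(i\ne j). \tag{5}$$
By the Hahn–Banach and Markov–Kakutani theorems, $\lambda$ extends to a coupling of $(\mathcal B(L^2(M)),\operatorname{Ad}U)$. Let $(\mathcal H,\Omega,V)$ be the GNS data of this extension. The representation need not be normal, and we suppress it from the notation.

For a reduced word $w=a_1\cdots a_n$ of type $(i_1,\dots,i_n)$, put $s_w=wP_{i_n}$. The relations (5) give $s_w=s_{a_1}\cdots s_{a_n}$. For words $v,w$ of the same length, they give $s_v^*s_w=E(v^*w)P_{i_n}$ if the types agree, and $s_v^*s_w=0$ otherwise.

Let $\mathcal H_n$ be the closed span of the ranges of the $s_w$ with $w$ of length $n$. These spaces decrease to a space $\mathcal H_\infty$. Put
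$$\mathcal R_i=(M_iP_i\mathcal H)^\perp\quad(i\in I),\qquad\mathcal R_0=\bigcap_{i\in I}P_i\mathcal H.$$
Each $\mathcal R_i$ reduces $M_i$, $C$ and $V$. With $i$ ranging over $I\cup\{0\}$, we have decompositions into $B$-modules
$$\mathcal H=\mathcal H_1\oplus\bigoplus_i\mathcal R_i,\qquad P_j\mathcal H=P_j\mathcal H_1\oplus\bigoplus_{i\ne j}\mathcal R_i.$$
Applying the $s_w$ to the second decomposition, we see that $\mathcal H_n\ominus\mathcal H_{n+1}$ is an orthogonal sum over $i$. Its $i$th summand is spanned by the spaces $w\mathcal R_i$, where $w$ has length $n$ and its type does not end with $i$.

The algebra $A$ is densely spanned by $M_i$ and the sets $wM_i$, for such words $w$ of all lengths, and $E_i(wM_i)=0$. Consequently
$$\mathcal H=\mathcal H_\infty\oplus\bigoplus_i\overline{A\mathcal R_i},\qquad\overline{A\mathcal R_i}\cong A\otimes_{M_i}\mathcal R_i.$$
All the summands reduce $A$, $C$ and $V$. Write $\Omega=\Omega_\infty+\sum_i\Omega_i$ accordingly. By Lemma 1, the rates on $A$ satisfy
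$$r(\lambda)=r(\omega_{\Omega_\infty})+\sum_ir(\omega_{\Omega_i}). \tag{6}$$

Let $\rho_i$ be the projection onto $\mathcal R_i$. Let $\mathcal R_i^{\mathrm{nor}}$ be the largest subrepresentation of $\mathcal R_i$ that is normal for $M_i$; it also reduces $C$ and $V$. For $a\in A$ and positive $x\in M_i$,
$$\langle x\rho_ia^*\Omega,\rho_ia^*\Omega\rangle\le\psi(axa^*).$$
Thus $\rho_ia^*\Omega\in\mathcal R_i^{\mathrm{nor}}$ for all $a\in A$. It follows that
$$\Omega_i\in A\otimes_{M_i}\mathcal R_i^{\mathrm{nor}}=M\otimes_{M_i}\mathcal R_i^{\mathrm{nor}},$$
which is a member of $\mathcal S$.

The marginal of $\Omega_i$ in this representation is at most $\psi$ on $A$, and hence on $M$. So $z(t)\Omega_i=0$, and (3) gives
$$r(\omega_{\Omega_i})\le t\|\Omega_i\|^2. \tag{7}$$

*Step 2: approximation of the remaining part.* For $n\ge1$ define
$$J_n:\mathcal H_n\to A\otimes_B\mathcal H,\qquad J_n(s_w\xi)=w\otimes P_{i_n}\xi.$$
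These maps are isometries with orthogonal ranges, and they intertwine the actions of $B$, $C$ and $V$. On $A\otimes_B\mathcal H$, let $P_i$ again denote the projection onto the words not beginning with $i$.

For $a\in M_i\cap\ker E$ write $a=a^++a^0+a^-$ on both spaces, where
$$a^+=aP_i,\qquad a^0=(1-P_i)a(1-P_i),\qquad a^-=P_ia.$$
These operators respectively add, modify and remove a first letter. They preserve $\mathcal H_\infty$. Evaluation on the vectors $s_w\xi$ shows that, on $\mathcal H_\infty$ and for $n\ge2$,
$$a^+J_n=J_{n+1}a^+,\qquad a^0J_n=J_na^0,\qquad a^-J_n=J_{n-1}a^-.$$

The isometry $W_m=m^{-1/2}(J_2+\dots+J_{m+1})$, defined on $\mathcal H_\infty$, therefore satisfies
$$\|aW_m-W_ma\|\le4\|a\|m^{-1/2}.$$
Hence $\|aW_m-W_ma\|\to0$ for every $a\in A$. So the couplings given by $W_m\Omega_\infty$ converge weak\* on $A\otimes C$ to that of $\Omega_\infty$. They all have the same restriction to $C$, and so
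$$r(\omega_{\Omega_\infty})\le\liminf_mr(\omega_{W_m\Omega_\infty}). \tag{8}$$

Let $w$ be a linear combination of words of a single type of length $n$, and extend $s_w$ linearly. Then, for $\xi\in\mathcal H$ and positive $b\in B$,
$$\langle J_n\Omega_\infty,w\otimes\xi\rangle=\langle s_w^*\Omega_\infty,\xi\rangle,\qquad\langle bs_w^*\Omega_\infty,s_w^*\Omega_\infty\rangle\le\psi(wbw^*). \tag{9}$$
As in Step 1, it follows that $J_n\Omega_\infty$ belongs to $\mathcal G=M\otimes_B\mathcal H^{\mathrm{nor}}$, where $\mathcal H^{\mathrm{nor}}$ is the part of $\mathcal H$ that is normal for $B$. The space $\mathcal G$ is a coupled representation of $\widetilde M_0$.

*Step 3: the rates of the approximants.* Put $c=c_{\widetilde M_0}(t)$, so that $pc=0$. We claim that $cJ_n\Omega_\infty=0$.

Let $\Delta$ be the modular operator of $\phi$. The automorphisms $\operatorname{Ad}\Delta^{is}$ preserve $M$ and every $\widetilde M_i$, and they commute with $\alpha$. By Proposition 2(i), both $c$ and $p$ commute with the $\Delta^{is}$. Also $c$ commutes with the projection onto each $L_\kappa$, since that projection is a fixed element of $\widetilde M_0$.

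Let $\kappa$ have length $n$, and let $v\in cL_\kappa$ lie in the domain of $\Delta^{1/2}$. The span of the words of type $\kappa$ is a dense $\Delta^{is}$-invariant subspace of $L_\kappa$ contained in that domain. It is therefore a core for $\Delta^{1/2}$ on $L_\kappa$. Choose $w_k$ in this span with $\widehat w_k\to v$ in the graph norm. Then
$$\|s_{w_k}^*\Omega_\infty\|^2\le\phi(pw_kw_k^*p)=\|p\Delta^{1/2}\widehat w_k\|^2\longrightarrow\|p\Delta^{1/2}v\|^2=0.$$

The vectors $\xi\in\mathcal H^{\mathrm{nor}}$ for which $\omega_\xi|_B$ is dominated by a multiple of $\phi_B$ are dense in $\mathcal H^{\mathrm{nor}}$. For such $\xi$, the map $\widehat x\mapsto x\otimes\xi$ extends to a bounded $\widetilde M_0$-module map $L^2(M)\to\mathcal G$. By (9), $J_n\Omega_\infty$ is orthogonal to $v\otimes\xi$. This orthogonality is trivial for types of any other length. As $\kappa$, $v$ and $\xi$ vary, the vectors $v\otimes\xi$ densely span $c\mathcal G$. The claim follows.

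Thus $cW_m\Omega_\infty=0$. By (3) and Lemma 3, $r(\omega_{W_m\Omega_\infty})\le t\|\Omega_\infty\|^2$. Together with (6), (7) and (8), this proves $(*)$. ∎

In two cases the projections $c_{\widetilde M_i}(t)$ can be read off from $M_i$. Call $\alpha_i$ *weakly mixing relative to $B$* if every normal invariant state on the basic construction $\langle M_i,e_B\rangle$ is supported under $e_B$. For traces this is the usual notion; see [11].

**Theorem 5.** *Suppose that either*

*(a) $B$ is finite dimensional, or*

*(b) every $\alpha_i$ is weakly mixing relative to $B$.*

*Let $K\subseteq M$ be the von Neumann algebra generated by the eigenoperators of $\alpha$. Then $c_M(t)$ is the central support in $K$ of $\bigvee_{i\in I}c_{M_i}(t)$, and formula (1) holds.*

*Proof.* Let $f_i\in\widetilde M_i$ be the projection onto the closed span of $KL^2(M_i)$. We first show that every normal invariant state $\omega$ on $\widetilde M_i$ is supported under $f_i$.

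We have $L^2(M)=\bigoplus_\kappa L_\kappa\otimes_BL^2(M_i)$, the sum being over the types not ending with $i$. The empty type gives the range of $e_i$, and $e_i\le f_i$. For nonempty $\kappa$, let $\mathcal E_\kappa$ be the commutant of the right action of $B$ on $L_\kappa$. The map $x\mapsto x\otimes1$ represents $\mathcal E_\kappa$ normally and equivariantly in $\widetilde M_i$, and sends its unit to the projection onto the summand of type $\kappa$. So $\omega$ restricts to a normal invariant functional $\omega_\kappa$ on $\mathcal E_\kappa$.

In case (b), let $j$ be the first index of $\kappa$. The algebra $(1-e_B)\langle M_j,e_B\rangle(1-e_B)$ acts on the first tensor factor of $L_\kappa$. This gives a normal, unital and equivariant homomorphism into $\mathcal E_\kappa$. Hence $\omega_\kappa=0$.

In case (a), extend $\omega_\kappa$ to $\mathcal B(L_\kappa)$ by averaging over the right action of the unitary group of $B$. The extension has a trace class density which lies in $\mathcal E_\kappa$ and commutes with $U$. So the range of its support $g$ is spanned by eigenvectors of $U$. By the mean ergodic theorem, these eigenvectors lie in $L^2(K)$. The range of $g\otimes1$ is the right $M_i$-module that they generate, so $g\otimes1\le f_i$.

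In either case $c_{\widetilde M_i}(t)\le f_i$. This projection commutes with $K$, so by Lemma 3 its range is the closed span of $Kc_{M_i}(t)L^2(M_i)$. An element $x\in M$ with $xe_i=0$ is zero. Therefore a projection $z\in M$ majorizes $c_{\widetilde M_i}(t)$ exactly when $(1-z)Kc_{M_i}(t)=0$. This says that $z$ majorizes the central support of $c_{M_i}(t)$ in $K$. Now apply Theorem 4 and Proposition 2(iii). ∎

We next pass to the other two entropies. Here $B$ is again arbitrary.

**Theorem 6.** *If every $M_i$ is injective, then $h_\phi(\alpha)$ is given by (4), and by (1) in the cases of Theorem 5. If moreover $M$ is a II₁-factor and $\phi$ is its trace, then the same holds for $H_\phi(\alpha)$.*

*Proof.* The upper bounds follow from $H\le h\le h'$. Let $0<a<h'_\phi(\alpha)$. By (4), some finite direct sum $\widetilde M$ of algebras $\widetilde M_i$ has a coupling $\lambda$ of rate greater than $a$, whose marginal is normal and restricts to $\phi$ on the diagonal copy of $M$.

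*Step 1: we may assume that the $X_j$ are independent and uniformly distributed.* We use the conditional quantile transform of [12]. Divide $[0,1]$ into intervals whose lengths are the conditional probabilities of $X_j$ given $(X_k)_{k<j}$. Using fresh independent randomness, choose $Z_j$ uniformly in the interval belonging to $X_j$. The $Z_j$ are independent and uniform. So are the variables $X'_j=\lceil dZ_j\rceil$, for any integer $d\ge2$.

Applying this stationary random map to the classical variables gives a coupling with $X'$ that has the same marginal. Given the past of $X$, the value $X'_0$ determines $X_0$ outside an event of probability at most $|F|/d$. Hence
$$\limsup_n\tfrac1nH(X_1^n\mid X'_1,\dots,X'_n)\le\tfrac{|F|}{d}\log|F|.$$
By (I2), the new rate still exceeds $a$ if $d$ is large. Rename $X'$ as $X$ and its alphabet as $F$, and let $\mu$ be its distribution.

*Step 2: moving the information into the free factors.* Work in the GNS representation $(\mathcal H,\Omega)$ of $\lambda$, and put $\mathcal M=(M\cup C)''$. Let $g_i\in\mathcal M$ be the kernel projection of $D_M-D_{M_i}$. By Lemma 3, the range of $g_i$ contains the range of $e_i$ in the $i$th summand of $\mathcal H$. So the central supports of the $g_i$ in $\mathcal M$ have supremum $1$.

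By comparison theory, there are partial isometries $v_l\in\mathcal M$ and indices $i(l)$ with
$$\sum_lv_l^*v_l=\chi_0(D_M),\qquad v_lv_l^*\le g_{i(l)}.$$
Put $D_l=D_{M_{i(l)}}$ and $\Omega_+=\chi_0(D_M)\Omega$. Since $D_M$ is central,
$$\sum_l\langle D_lv_l\Omega_+,v_l\Omega_+\rangle=r(\lambda)>a.$$
By Kaplansky's theorem, there are $k\in\mathbb N$ and finitely many $b_l\in M\otimes C(F^{[-k,k]})$ with
$$\sum_lb_l^*b_l\le1,\qquad\sum_l\langle D_lb_l\Omega_+,b_l\Omega_+\rangle>a. \tag{10}$$

The last sum does not decrease when $\Omega_+$ is replaced by $\Omega$, and it splits over the cylinders on $[-k,k]$. Choose a cylinder whose contribution exceeds $a$ times its measure. Let $\beta_l\in M$ be the value of $b_l$ on that cylinder. The formula
$$\nu(G)=\sum_l\langle D_l\beta_l1_G\Omega,\beta_l1_G\Omega\rangle$$
defines a measure that is absolutely continuous with respect to $\mu$. Its density exceeds $a$ on a set $O$ with $\mu(O)>0$.

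Let $N=\mathbb C\oplus\bigoplus_lM_{i(l)}$, and define a normal u.c.p. map $\Gamma:N\to M$ by
$$\Gamma\bigl(s\oplus(y_l)\bigr)=s\Bigl(1-\sum_l\beta_l^*\beta_l\Bigr)+\sum_l\beta_l^*y_l\beta_l.$$
Write $\lambda_G=\omega_{1_G\Omega}$. By (I3), for every Borel set $G\subseteq O$,
$$\lim_{L\to\mathcal U}\tfrac1LI_{\lambda_G}(X_1^L;\Gamma)=\nu(G)\ge a\mu(G). \tag{11}$$

*Step 3: a decomposition of $\phi$.* Fix $\varepsilon>0$. Let $G_j$ be the set of points whose first visit to $O$ at a positive time occurs at time $j$. Since $\mu$ is ergodic, there is $R$ such that
$$\sigma:=\sum_{j\le R}\mu(G_j)>1-\varepsilon.$$
Apply (11) to the sets $T^jG_j$. By stationarity, there are arbitrarily large $L$ with
$$\sum_{j\le R}I_{\lambda_{G_j}}(X_{j+1}^{j+L};\alpha^j\Gamma)>L(a\sigma-\varepsilon). \tag{12}$$

The algebra $N$ is injective. So its identity map is a pointwise ultraweak limit of u.c.p. maps factoring through finite dimensional algebras [2], [16]. By (I1), inequality (12) remains true with $\Gamma$ replaced by $\gamma=\Gamma\circ\gamma_0$, for a suitable u.c.p. map $\gamma_0$ from a finite dimensional algebra into $N$.

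For $1\le j\le R$, let $Y_j$ equal $X_{j+1}^{j+L}$ on $G_j$ and a blank symbol elsewhere. For $R<j\le L+R$, let $Y_j$ be blank. Extend the sequence by $Y_{j+L+R}=Y_j\circ T^{L+R}$. Through $\lambda$, these variables give an extension of $\phi$ as in (2).

The variables $Y_1,\dots,Y_{n(L+R)}$ reveal the positions and values of $nL\sigma$ coordinates of $X_1^{n(L+R)}$, on average. Since $X$ is uniformly distributed, their joint entropy is at least $nL\sigma\log|F|$.

For $j\le R$ we have $H(Y_j)\le\log2+\mu(G_j)L\log|F|$. So (I3) and (12) give
$$\sum_{j=1}^{L+R}H(Y_j|\alpha^j\gamma)\le2R\log2+L\sigma\log|F|-L(a\sigma-\varepsilon).$$
The same bound holds in every later period. Substituting in (2), we obtain
$$h_\phi(\alpha)\ge\frac{L(a\sigma-\varepsilon)-2R\log2}{L+R}.$$
Letting $L\to\infty$ and then $\varepsilon\to0$ gives $h_\phi(\alpha)\ge a$. This proves the first assertion.

*Step 4: the Connes–Størmer entropy.* Suppose that $M$ is a II₁-factor with trace $\phi$. We modify the $b_l$ so that $\gamma$ can be taken to be a homomorphism.

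Keep a finite set of indices $l$, large enough that the column $v=(v_l)$ has $\|v\Omega_+\|$ close to $\|\Omega_+\|$. Choose the column $b=(b_l)$ in (10) with $b\Omega_+$ close to $v\Omega_+$.

The vector $v_l\Omega_+$ lies in the range of $\chi_0(D_l)$. In the GNS representation of the product state $\phi_{i(l)}\otimes\mu$, on the other hand, the operator of Lemma 1 is zero. So $\omega_{v_l\Omega_+}$ and $\phi_{i(l)}\otimes\mu$ are disjoint functionals on $M_{i(l)}\otimes C$. After enlarging $k$, we can therefore find projections $q_l\in M_{i(l)}\otimes C(F^{[-k,k]})$ for which both $(\phi\otimes\mu)(q_l)$ and $\|(1-q_l)v_l\Omega_+\|$ are as small as we like.

Replace all the $q_l$ by zero on the cylinders where $\sum_l\phi(q_l)>1$. These cylinders have small total measure, and $\omega_{v_l\Omega_+}|_C\le\mu$, so the approximations persist.

The column $x=(q_lb_l)$ is a contraction, and $x\Omega_+$ is close to $v\Omega_+$. Since $M$ is a factor and $\sum_l\phi(q_l)\le1$ on every cylinder, the polar part of $x$ extends to a column $w$ with
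$$x=w|x|,\qquad ww^*=\operatorname{diag}(q_l).$$
We have
$$\|(w-x)\Omega_+\|^2\le\|(1-|x|)\Omega_+\|^2\le\|\Omega_+\|^2-\|x\Omega_+\|^2.$$
So (10) holds with $w$ in place of $b$, if the approximations are close enough.

Now carry out the rest of Step 2 with $w$, and write $q_l$ also for its value on the chosen cylinder. The map $\Gamma$ is the compression onto $\mathbb C\oplus\bigoplus_lq_lM_{i(l)}q_l$, followed by a unital $*$-homomorphism. That algebra is finite and hyperfinite, so in Step 3 we may take $\gamma_0$ to be the inclusion of a finite dimensional subalgebra of it. Hence $H_\phi(\alpha)\ge a$. ∎

We record the two simplest cases of formula (1).

**Corollary 7.** *Assume (a) or (b) of Theorem 5.*

*(i) If every $\alpha_i$ is ergodic, or more generally has a factor as its fixed point algebra, then*
$$h'_\phi(\alpha)=\sup_ih'_{\phi_i}(\alpha_i).$$

*(ii) With no ergodicity assumption, $h'_\phi(\alpha)=0$ if and only if $h'_{\phi_i}(\alpha_i)=0$ for all $i$.*

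*If the $M_i$ are injective, both statements hold for the Connes–Narnhofer–Thirring entropy. If in addition $\phi$ is a trace, they hold for the Connes–Størmer entropy.*

*Proof.* In (i), Proposition 2 shows that $c_{M_i}(t)$ is $1$ for $t<h'_{\phi_i}(\alpha_i)$ and is $0$ otherwise. In (ii), zero entropy means that all the projections $c(t)$ vanish. So both statements follow from Theorem 5.

For the last assertions, note that each of the other entropies of $\alpha$ is at most $h'_\phi(\alpha)$ and at least the corresponding entropy of $\alpha_i$. The latter equals $h'_{\phi_i}(\alpha_i)$, by injectivity. ∎

**Examples 8.** In (i) and (ii), let $B=\mathbb C$ and let $\alpha_1$ be induced by a measure preserving transformation of a nonatomic probability space $Y$. Write $\mathbf h(y)$ for the entropy of the ergodic component of $y$. By Proposition 2 and the classical integral formula for entropy, $c_{M_1}(t)$ is the indicator function of $\{\mathbf h>t\}$. Each statement below holds for all three entropies.

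(i) Let $\alpha_2$ come from a weakly mixing transformation of a nonatomic space, with entropy $b$. Then $M\cong L(F_2)$. The unitary $U$ has continuous spectrum on every $L_\kappa$ whose type contains the index $2$. So $K$ is contained in $M_1$ and is abelian. Formula (1) becomes
$$H_\phi(\alpha_1*\alpha_2)=\int_Y\max(\mathbf h(y),b)\,dy.$$
For instance, let $\mathbf h$ take the values $0$ and $2b$, each on half of $Y$. Then both automorphisms have entropy $b$, and their free product has entropy $3b/2$.

(ii) Let $\alpha_2$ be the identity on the hyperfinite II₁-factor $M_2$. Then $K\supseteq M_2$ and $M_2'\cap M=\mathbb C$, so $K$ and $M$ are factors. Thus
$$H_\phi(\alpha_1*\mathrm{id})=\operatorname{ess\,sup}\mathbf h.$$
This can be infinite while the entropy of $\alpha_1$ is arbitrarily small.

(iii) Narnhofer, Størmer and Thirring [8] found an automorphism $\beta$ of the hyperfinite II₁-factor with $H(\beta)=0$ and $H(\beta\otimes\beta)=\log2$. Every exact C\*-model of $\beta$ has $ht\ge\frac12\log2$, by [5] and the subadditivity of $ht$ under tensor products. Nevertheless $H(\beta*\beta)=0$, by Corollary 7.

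(iv) Corollary 7 needs a hypothesis such as (a) or (b). Let $S_0$ be a rigid weakly mixing transformation of a nonatomic space $Y_0$. On $Y=Y_0^{\mathbb Z}$, let $S$ act by $S_0$ in each coordinate, and let $T$ be the shift. Put $M_1=L^\infty(Y)\rtimes_T\mathbb Z$, with implementing unitary $u$, and let $B=\{u\}''$. Fix $\theta\in\mathbb T$ of infinite order.

Let $\alpha_1$ act by $S$ on $L^\infty(Y)$ and by $u\mapsto\theta u$. It is ergodic and has singular spectrum, so its entropy is zero [13]. Let $M_2=L^\infty(\mathbb T^2)$ have coordinates $u,v$, and let $\alpha_2(u)=\theta u$ and $\alpha_2(v)=vu$. This automorphism is also ergodic with entropy zero. But $\alpha_1*\alpha_2$ acts on $vL^\infty(Y)v^*$ as $TS$, which is conjugate to $T$. Its entropy is therefore infinite.

Injectivity entered Theorem 6 when we chose the map $\gamma_0$. For the Connes–Størmer entropy, it supplied the finite dimensional subalgebras that the definition requires.

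**Question 9.** Is $H(\alpha_1*\alpha_2)=\max(H(\alpha_1),H(\alpha_2))$ for ergodic automorphisms of arbitrary II₁-factors?

The results of §2 make no use of freeness, whereas the proof of Theorem 4 rests on the tree behind a free product.

**Question 10.** Is there an analogue of (4) for graph products of von Neumann algebras, in which the $M_i$ are replaced by the tensor products over complete subgraphs?
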